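\documentclass[12pt]{article}

\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\mal}{D}
\newcommand{\DD}{\mal^{(2)}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\norm}[1]{\lVert #1 \rVert}

\numberwithin{equation}{section}

\title{A Short Proof of the Multivariate\\ Second-Order $p$-Poincar\'e Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Trauthwein's bounds on the $d_2$ and $d_3$ distances between a vector of Poisson functionals and a Gaussian vector, which involve only $(2+\epsilon)$-moments of add-one costs. The proof applies a classical covariance identity twice. The second time, one of the two functionals is bounded, and this lets H\"older's inequality take the place of the $p$-Poincar\'e inequality. A single Gaussian interpolation then covers both distances. The argument also gives smaller constants and removes one integrability assumption.
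\end{abstract}

\noindent\textbf{Keywords:} Add-One Cost; Covariance Identity; Multivariate Central Limit Theorem; Poincar\'e Inequality; Poisson Process.\\

\noindent\textbf{Mathematics Subject Classification (2020)}: 60F05, 60G55, 60H07

\section{Introduction}

This paper gives a simpler proof of the main theorem of Trauthwein \cite{Tra24}, a quantitative Central Limit Theorem for a vector $F=(F_1,\ldots,F_m)$ of functionals of a Poisson measure $\eta$ with intensity $\lambda$ on a space $\X$. The error in that theorem is expressed through the first and second \textbf{add-one costs}
\begin{equation}
\mal_x F := F(\eta+\delta_x)-F(\eta), \qquad \DD_{x,y}F := \mal_y(\mal_x F), \qquad x,y\in\X.
\end{equation}
Estimates of this kind are known as second-order Poincar\'e inequalities, after \cite{Cha09}. On the Poisson space they were obtained under fourth moment conditions in \cite{LPS16} for $m=1$ (see \cite{TY26} for a recent sharpening) and in \cite{SY19} for general $m$. The corresponding results with moments of order $2+\epsilon$ are those of \cite{Tra25} and \cite{Tra24}.

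The proof in \cite{Tra24} has three substantial inputs. The first is \textbf{Malliavin Calculus}, in particular the operator $\mathrm{L}^{-1}$, which is defined by chaos expansion and estimated through Mehler's formula \cite{LPS16}. The second is a pair of arguments from \cite{PZ10}: \textbf{Stein's method} for the $d_2$ distance and an \textbf{interpolation} for the $d_3$ distance. The third, which is responsible for the low moments, is the \textbf{$p$-Poincar\'e inequality}
\begin{equation}\label{eq:pPoin}
\E|G|^p-|\E G|^p \leq 2^{2-p}\int_\X \E|\mal_y G|^p\,\lambda(dy), \qquad p\in[1,2].
\end{equation}
It was derived in \cite{Tra25} from a moment bound for Skorohod integrals, which rests on an anticipative It\^o formula. As pointed out there, the centred case can also be reached through modified log-Sobolev type inequalities such as those of \cite{Cha04}.

Our main observation is that \eqref{eq:pPoin} is not needed. The fluctuations it serves to control enter the problem only through covariances with second derivatives of the test function, and these derivatives are \emph{bounded}. The \textbf{covariance identity} of \cite{LP11} writes a covariance as an inner product of conditional add-one costs. For a bounded functional, the conditional add-one cost is bounded, and by the same identity it is square-integrable. Hence it lies in every $L^{p'}$ with $p'\geq2$, and H\"older's inequality gives the required estimate with exactly the constant that \eqref{eq:pPoin} would give. We apply this estimate at each point $x$ separately, so that add-one costs never have to be exchanged with integrals. Finally, one interpolation handles both distances. No chaos expansion, Stein equation or stochastic integral appears.

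The other ingredients are borrowed. Conditional add-one costs were used in place of $\mathrm{L}^{-1}$ in \cite{PT13} and \cite{Tra25}. The Taylor estimate with a fractional exponent is that of \cite{Tra24}, following \cite{BOPT20}, and the product rule is used as in \cite{LPS16,Tra24}. The interpolation is the one of \cite{PZ10}, and the Gaussian integration by parts which extends it to $d_2$ is the usual way of bounding solutions of the Stein equation, see \cite{Mec09}. Covariance representations have also been combined with duality to prove $L^p$-Poincar\'e inequalities in other settings, see \cite{AH22}.\\

\textit{Plan of the paper.} Section~\ref{secMain} states the theorem and Section~\ref{secProof} proves it. To keep the argument self-contained, Appendix~\ref{secApp} derives the covariance identity from the Laplace functional and the Mecke formula.

\section{Main Result}\label{secMain}

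A functional is a real measurable function on the space of $\N_0\cup\{\infty\}$-valued measures $\xi$ on $\X$, whose $\sigma$-algebra is generated by the maps $\xi\mapsto\xi(B)$. We write $G$ also for $G(\eta)$, denote by $\p_\eta$ the law of $\eta$, and denote by $\norm{G}_r\in[0,\infty]$ the norm of $G$ in $L^r(\p_\eta)$. As usual, $0\cdot\infty=0$. Partial derivatives are written $\partial_i$, $\partial_{ij}$, and $\norm{\cdot}_{op}$ is the operator norm of a matrix.

There are two classes of test functions $h:\R^m\to\R$:
\begin{itemize}
\item $\mathcal{H}^{(2)}_m$ consists of the $\mathcal{C}^2$ functions which are $1$-Lipschitz for the Euclidean norm and whose Hessian has operator norm at most $1$ everywhere;
\item $\mathcal{H}^{(3)}_m$ consists of the $\mathcal{C}^3$ functions whose partial derivatives of orders two and three are at most $1$ in absolute value.
\end{itemize}
For square-integrable random vectors $Y,Z$ and $k\in\{2,3\}$, put
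\begin{equation}
d_k(Y,Z) := \sup_{h\in\mathcal{H}^{(k)}_m}|\E h(Y)-\E h(Z)|.
\end{equation}

Given functionals $F_1,\ldots,F_m$, a matrix $C$ and exponents $p,q\in[1,2]$, abbreviate
\begin{equation}
a_i(x):=\norm{\mal_xF_i}_{2p}, \qquad b_i(x,y):=\norm{\DD_{x,y}F_i}_{2p}.
\end{equation}
The error terms of \cite{Tra24} are
\begin{align*}
\zeta_1 &:= \sum_{i,j=1}^m |C_{ij}-\cov(F_i,F_j)|,\\
\zeta_2^{(p)} &:= 2^{2/p-1}\sum_{i,j=1}^m\left(\int_\X\left(\int_\X b_i(x,y)\,b_j(x,y)\,\lambda(dx)\right)^p\lambda(dy)\right)^{1/p},\\
\zeta_3^{(p)} &:= 2^{2/p}\sum_{i,j=1}^m\left(\int_\X\left(\int_\X a_i(x)\,b_j(x,y)\,\lambda(dx)\right)^p\lambda(dy)\right)^{1/p},\\
\zeta_4^{(q)} &:= m^{q-1}\sum_{i,j=1}^m\int_\X \norm{\mal_xF_i}_{q+1}\,\norm{\mal_xF_j}_{q+1}^{q}\,\lambda(dx).
\end{align*}

\begin{thm}\label{thmMain}
Let $\eta$ be a Poisson measure on $\X$ with $\sigma$-finite intensity $\lambda$, and let $F=(F_1,\ldots,F_m)$ have centred components in $L^2(\p_\eta)$. Let $X\sim\mathcal{N}(0,C)$, where $C$ is a symmetric positive-semidefinite $m\times m$ matrix. For $p,q\in[1,2]$, set
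\begin{equation}
\zeta := \zeta_1+\zeta_2^{(p)}+\zeta_3^{(p)}+2^{3-2q}\zeta_4^{(q)}.
\end{equation}
Then
\begin{equation}\label{eq:d3}
d_3(F,X)\leq \tfrac12\,\zeta,
\end{equation}
and, if $C$ is positive-definite,
\begin{equation}\label{eq:d2}
d_2(F,X)\leq \sqrt{2/\pi}\,\norm{C^{-1}}_{op}^{1/2}\,\zeta.
\end{equation}
\end{thm}

This contains \cite[Thm.~1]{Tra24}. Indeed, since $2^{3-2q}\leq2$ and $\norm{C^{-1}}_{op}\norm{C}_{op}\geq1$, we get
\begin{align*}
d_3(F,X)&\leq \tfrac12\big(\zeta_1+\zeta_2^{(p)}+\zeta_3^{(p)}\big)+\zeta_4^{(q)},\\
d_2(F,X)&\leq \norm{C^{-1}}_{op}\norm{C}_{op}^{1/2}\big(\zeta_1+\zeta_2^{(p)}+\zeta_3^{(p)}\big)+2\norm{C^{-1}}_{op}\norm{C}_{op}^{1/2}\,\zeta_4^{(q)}.
\end{align*}
These are the bounds stated there, except that in \cite{Tra24} the last coefficient is enlarged to its maximum with $\frac{\sqrt{2\pi}}{8}\norm{C^{-1}}_{op}^{3/2}\norm{C}_{op}$. We do not need the additional hypothesis $\int_\X\E(\mal_xF_i)^2\lambda(dx)<\infty$ made in that paper.

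\section{Proof of Theorem~\ref{thmMain}}\label{secProof}

We first give every point an arrival time. Replace $(\X,\lambda)$ by $(\X\times[0,1],\lambda\otimes ds)$ and $F$ by $\xi\mapsto F(\xi(\,\cdot\times[0,1]))$. This changes neither the law of $F$ nor the error terms, so we keep the notation $\X,\lambda,\eta,F$ for the new objects. Let $\tau(x)\in[0,1]$ be the time coordinate of $x\in\X$, and let $\xi_{<x}$ and $\xi_{>x}$ be the restrictions of a measure $\xi$ to $\{\tau<\tau(x)\}$ and $\{\tau>\tau(x)\}$. For a functional $G$, define
\begin{equation}\label{eq:Ex}
(\E_xG)(\xi) := \int G(\xi_{<x}+\chi_{>x})\,\p_\eta(d\chi) \qquad\text{and}\qquad \nabla_xG:=\E_x\mal_xG,
\end{equation}
where the integral is set to $0$ if it does not converge absolutely. Both expressions are jointly measurable in $(x,\xi)$.

For all $G\in L^1(\p_\eta)$, $x,y\in\X$ and $r\geq1$,
\begin{equation}\label{eq:contr}
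\norm{\E_xG}_r\leq\norm{G}_r \qquad\text{and}\qquad \norm{\mal_y\E_xG}_r\leq\norm{\mal_yG}_r.
\end{equation}
Indeed, $\eta$ is a.s.\ the sum of the independent measures $\eta_{<x}$ and $\eta_{>x}$, so $\E_xG$ is a version of $\E[G\,|\,\eta_{<x}]$, and the first bound is Jensen's inequality. For the second we may assume that $\mal_yG$ is integrable. Then \eqref{eq:Ex} shows that $\mal_y\E_xG$ equals $\E_x\mal_yG$ a.s.\ if $\tau(y)<\tau(x)$, and vanishes otherwise.

The only other property of $\eta$ that we use is the covariance identity \cite[Thm.~1.5]{LP11}, proved in Appendix~\ref{secApp}. It states that for $G,H\in L^2(\p_\eta)$, one has $\nabla G,\nabla H\in L^2(\p_\eta\otimes\lambda)$ and
\begin{equation}\label{eq:cov}
\cov(G,H)=\int_\X\E[\nabla_xG\cdot\nabla_xH]\,\lambda(dx).
\end{equation}
If $\mal_xG$ and $\mal_xH$ are square-integrable, conditioning on $\eta_{<x}$ shows that the integrand at $x$ is also equal to $\E[\nabla_xG\cdot\mal_xH]$.

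The following lemma is our substitute for the $p$-Poincar\'e inequality.

\begin{lem}\label{lemBounded}
Let $p\in[1,2]$ have conjugate exponent $p'$, and let $H$ be a functional with $|H|\leq1$. There is a function $w:\X\to[0,2]$ with $\norm{w}_{L^{p'}(\lambda)}\leq2^{2/p-1}$ such that, for every $G\in L^1(\p_\eta)$,
\begin{equation}\label{eq:bounded}
|\cov(G,H)|\leq\int_\X\norm{\mal_yG}_p\,w(y)\,\lambda(dy).
\end{equation}
\end{lem}

\begin{proof}
We have $|\nabla_yH|\leq2$. If $p=1$, take $w\equiv2$. If $p>1$, take $w(y):=\norm{\nabla_yH}_{p'}$. Since $p'\geq2$, identity \eqref{eq:cov} gives
\begin{equation*}
\int_\X w^{p'}d\lambda\leq2^{p'-2}\int_\X\E(\nabla_yH)^2\,\lambda(dy)=2^{p'-2}\cov(H,H)\leq2^{p'-2},
\end{equation*}
and $(p'-2)/p'=2/p-1$. For bounded $G$, the bound \eqref{eq:bounded} follows from \eqref{eq:cov}, H\"older's inequality and \eqref{eq:contr}. For general $G$, apply it to $G_n:=(-n)\vee(G\wedge n)$, and use that $|\mal_yG_n|\leq|\mal_yG|$ and $G_n\to G$ in $L^1(\p_\eta)$.
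\end{proof}

\begin{rem}
The choice $H=\operatorname{sgn}(G-\E G)$ yields $\E|G-\E G|\leq2^{2/p-1}(\int_\X\E|\mal_yG|^p\lambda(dy))^{1/p}$. This is the only consequence of \eqref{eq:pPoin} that the proof in \cite{Tra24} requires.
\end{rem}

Next we show that $F$ satisfies the Gaussian integration by parts formula up to an error $\zeta$.

\begin{prop}\label{propIBP}
In the setting of Theorem~\ref{thmMain}, let $g_1,\ldots,g_m\in\mathcal{C}^2(\R^m)$ have all partial derivatives of orders one and two bounded in absolute value by $K>0$. Then
\begin{equation}\label{eq:IBP}
\bigg|\sum_{i=1}^m\E\Big[F_i\,g_i(F)-\sum_{j=1}^mC_{ij}\,\partial_jg_i(F)\Big]\bigg|\leq K\zeta.
\end{equation}
\end{prop}

\begin{proof}
We may assume that $K=1$ and $\zeta<\infty$. The terms with $i=j$ in $\zeta_4^{(q)}$ then show that, for $\lambda$-a.e.\ $x$, all $\mal_xF_i$ are square-integrable. We consider only such $x$. Since $g_i$ is Lipschitz, $g_i(F)$ and $\mal_xg_i(F)$ are square-integrable too. Set
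\begin{equation*}
H_{ij}:=\partial_jg_i(F),\qquad G_{ij,x}:=\nabla_xF_i\cdot\mal_xF_j,\qquad S_x:=\sum_j|\mal_xF_j|,
\end{equation*}
so that $|H_{ij}|\leq1$ and $G_{ij,x}\in L^1(\p_\eta)$. Write
\begin{equation}\label{eq:Taylor}
\mal_xg_i(F)=g_i(F+\mal_xF)-g_i(F)=\sum_jH_{ij}\mal_xF_j+R_{i,x}.
\end{equation}
The bound on first derivatives gives $|R_{i,x}|\leq2S_x$, and Taylor's formula gives $|R_{i,x}|\leq\frac12S_x^2$. Hence
\begin{equation}\label{eq:rest}
|R_{i,x}|\leq(2S_x)^{2-q}\big(\tfrac12S_x^2\big)^{q-1}=2^{3-2q}S_x^q\leq2^{3-2q}m^{q-1}\sum_j|\mal_xF_j|^q.
\end{equation}
Multiplying \eqref{eq:Taylor} by $\nabla_xF_i$ and taking expectations, we obtain
\begin{equation*}
\E[\nabla_xF_i\cdot\mal_xg_i(F)]-\sum_j\E G_{ij,x}\,\E H_{ij}=\sum_j\cov(G_{ij,x},H_{ij})+\E[\nabla_xF_i\cdot R_{i,x}].
\end{equation*}
By \eqref{eq:cov} and $\E F_i=0$, the left side is $\lambda$-integrable, with integral $\E[F_ig_i(F)]-\sum_j\cov(F_i,F_j)\E H_{ij}$. The left side of \eqref{eq:IBP} is therefore at most
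\begin{equation}\label{eq:three}
\zeta_1+\sum_{i,j}\int_\X|\cov(G_{ij,x},H_{ij})|\,\lambda(dx)+\sum_i\int_\X\E|\nabla_xF_i\cdot R_{i,x}|\,\lambda(dx).
\end{equation}

By H\"older's inequality and \eqref{eq:contr}, we have $\E[|\nabla_xF_i|\,|\mal_xF_j|^q]\leq\norm{\mal_xF_i}_{q+1}\norm{\mal_xF_j}_{q+1}^q$. Together with \eqref{eq:rest}, this bounds the last sum in \eqref{eq:three} by $2^{3-2q}\zeta_4^{(q)}$.

For the middle sum, apply the product rule $\mal_y(UV)=U\mal_yV+V\mal_yU+\mal_yU\mal_yV$ with $U=\nabla_xF_i$ and $V=\mal_xF_j$. By the Cauchy--Schwarz inequality and \eqref{eq:contr},
\begin{equation}\label{eq:prod}
\norm{\mal_yG_{ij,x}}_p\leq a_i(x)b_j(x,y)+a_j(x)b_i(x,y)+b_i(x,y)b_j(x,y).
\end{equation}
Let $w_{ij}$ be the function that Lemma~\ref{lemBounded} associates with $H_{ij}$; it does not depend on $x$. Tonelli's theorem and H\"older's inequality in $y$ give
\begin{align*}
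\int_\X|\cov(G_{ij,x},H_{ij})|\,\lambda(dx)
&\leq\int_\X\left(\int_\X\norm{\mal_yG_{ij,x}}_p\,\lambda(dx)\right)w_{ij}(y)\,\lambda(dy)\\
&\leq2^{2/p-1}\left(\int_\X\left(\int_\X\norm{\mal_yG_{ij,x}}_p\,\lambda(dx)\right)^p\lambda(dy)\right)^{1/p}.
\end{align*}
Insert \eqref{eq:prod}, use the triangle inequality in $L^p(\lambda)$ and sum over $i,j$. The three terms of \eqref{eq:prod} contribute $\frac12\zeta_3^{(p)}$, $\frac12\zeta_3^{(p)}$ and $\zeta_2^{(p)}$ respectively, so \eqref{eq:three} is at most $\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
Take $X$ independent of $\eta$, and let $h$ belong to either class of test functions. In both cases $h\in\mathcal{C}^2$ and $|\partial_{ij}h|\leq1$, so $h$ grows at most quadratically and $\partial_ih$ at most linearly. Write $s=\sqrt{1-t^2}$. By dominated convergence, the function
\begin{equation*}
\psi(t):=\E h(tF+sX)
\end{equation*}
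is continuous on $[0,1]$ and continuously differentiable on $(0,1)$. Thus $|\E h(F)-\E h(X)|\leq\int_0^1|\psi'(t)|\,dt$.

Fix $t\in(0,1)$ and put $g_i(z):=\E\,\partial_ih(tz+sX)$, so that $\partial_jg_i(z)=t\,\E\,\partial_{ij}h(tz+sX)$. Recall that $\E[X_k\phi(X)]=\sum_jC_{kj}\E\,\partial_j\phi(X)$ for every $\phi\in\mathcal{C}^1(\R^m)$ with bounded gradient, whether or not $C$ is invertible. For $\phi(v)=\partial_ih(tz+sv)$, this reads
\begin{equation}\label{eq:Gauss}
\frac ts\,\E[X_k\,\partial_ih(tz+sX)]=\sum_jC_{kj}\,\partial_jg_i(z),\qquad 1\leq i,k\leq m.
\end{equation}
Conditioning on $F$ and using \eqref{eq:Gauss} with $k=i$, we find
\begin{equation*}
\psi'(t)=\sum_i\E\Big[\Big(F_i-\frac tsX_i\Big)\partial_ih(tF+sX)\Big]=\sum_i\E\Big[F_i\,g_i(F)-\sum_jC_{ij}\,\partial_jg_i(F)\Big].
\end{equation*}
In view of Proposition~\ref{propIBP}, it remains to bound the derivatives of the $g_i$.

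If $h\in\mathcal{H}^{(3)}_m$, then $g_i\in\mathcal{C}^2$ with $|\partial_jg_i|\leq t$ and $|\partial_{jk}g_i|\leq t^2\leq t$. Hence $|\psi'(t)|\leq t\zeta$, and integration gives \eqref{eq:d3}.

If $h\in\mathcal{H}^{(2)}_m$ and $C$ is positive-definite, solve the linear system \eqref{eq:Gauss} for $\partial_jg_i$ and differentiate once more. This shows that $g_i\in\mathcal{C}^2$ and
\begin{equation*}
\partial_jg_i(z)=\frac ts\,\E\big[(C^{-1}X)_j\,\partial_ih(tz+sX)\big],\qquad
\partial_{jk}g_i(z)=\frac{t^2}s\,\E\big[(C^{-1}X)_j\,\partial_{ik}h(tz+sX)\big].
\end{equation*}
Here $|\partial_ih|\leq1$ and $|\partial_{ik}h|\leq1$, while $(C^{-1}X)_j$ is a centred Gaussian variable of variance $(C^{-1})_{jj}\leq\norm{C^{-1}}_{op}$. Hence $|\psi'(t)|\leq\frac ts\sqrt{2/\pi}\,\norm{C^{-1}}_{op}^{1/2}\zeta$. Since $\int_0^1t(1-t^2)^{-1/2}dt=1$, this gives \eqref{eq:d2}.
\end{proof}

\appendix
\section{The covariance identity for Poisson functionals}\label{secApp}

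We prove \eqref{eq:cov} by checking it on exponentials and passing to the limit. This is the scheme by which the Fock space isometry is proved in \cite[Section~2]{LP11}. We write $\mu(u):=\int u\,d\mu$ for a measure $\mu$.

\textbf{Continuity.} Let $G\in L^2(\p_\eta)$ and $\lambda(B)<\infty$. The Mecke formula gives $\int_B\E|G(\eta+\delta_x)|\lambda(dx)=\E[|G|\,\eta(B)]$, whence
\begin{equation}\label{eq:local}
\int_B\E|\mal_xG|\,\lambda(dx)\leq\norm{G}_2\,\norm{\eta(B)+\lambda(B)}_2.
\end{equation}
Thus $\mal_xG$ is integrable for $\lambda$-a.e.\ $x$, and by \eqref{eq:contr}, $\nabla$ is a continuous linear map from $L^2(\p_\eta)$ to $L^1(\p_\eta\otimes\lambda_{|B})$.

\textbf{Exponentials.} Let $G=e^{-\eta(u)}$ and $H=e^{-\eta(v)}$, where $u,v\geq0$ are bounded, measurable and vanish outside a set of finite measure. Put $\alpha:=e^{-u}-1$ and $\beta:=e^{-v}-1$, so that $e^{-u-v}-1=\alpha+\beta+\alpha\beta$. We have $\mal_xG=\alpha(x)G$, and the Laplace functional $\E e^{-\eta(u)}=e^{\lambda(\alpha)}$ gives first
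\begin{equation*}
\nabla_xG=\alpha(x)\exp\big(-\eta_{<x}(u)+\lambda_{>x}(\alpha)\big)
\end{equation*}
and then
\begin{equation*}
\E[\nabla_xG\cdot\nabla_xH]=e^{\lambda(\alpha+\beta)}\,\alpha(x)\beta(x)\,e^{\rho(\tau(x))},\qquad\text{where }\rho(s):=\int_{\{\tau<s\}}\alpha\beta\,d\lambda.
\end{equation*}
Since $\lambda$ is a product with Lebesgue measure in time, $\rho$ is absolutely continuous, and Fubini's theorem yields
\begin{equation*}
\int_\X\E[\nabla_xG\cdot\nabla_xH]\,\lambda(dx)=e^{\lambda(\alpha+\beta)}\int_0^1\rho'(s)e^{\rho(s)}ds=e^{\lambda(\alpha+\beta+\alpha\beta)}-e^{\lambda(\alpha+\beta)}=\cov(G,H).
\end{equation*}

\textbf{Density.} By bilinearity, \eqref{eq:cov} holds on the linear span of these exponentials. The span is an algebra of bounded functionals which contains the constants and, as $\lambda$ is $\sigma$-finite, generates the $\sigma$-algebra. By the functional monotone class theorem, it is dense in $L^2(\p_\eta)$. Given $G\in L^2(\p_\eta)$, choose $G_n$ in the span converging to $G$. Identity \eqref{eq:cov} for $G_n-G_k$ shows that $(\nabla G_n)$ is a Cauchy sequence in $L^2(\p_\eta\otimes\lambda)$, and by \eqref{eq:local} its limit is $\nabla G$. Approximating $H$ in the same way, we may pass to the limit on both sides of \eqref{eq:cov}.\qed

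\end{document}
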